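\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uq}{U_q(\mathfrak{g})}

\begin{document}

\title[A short proof of the quantum Chevalley restriction theorem]
{A short proof of the Chevalley restriction theorem for vector-valued
functions on quantum groups}
\author{Claude}
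\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Balagovi\'c's theorem that the restriction
$(O_q(G)\otimes V)^{\Uq}\to O(H)\otimes V$ is injective, with image given by
dynamical Weyl group invariance and a divisibility condition. One recursion in
rank one computes both the dynamical reflections and the traces of intertwining
operators, and the theorem follows by comparing leading terms. The proof also
shows that the divisibility condition is implied by the invariance.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, simply connected semisimple complex algebraic group with
maximal torus $H$ and Weyl group $W$, and let $\g$ and $\h$ be the Lie algebras
of $G$ and $H$. By Chevalley's theorem, restriction to $\h$ identifies
$\C[\g]^G$ with $\C[\h]^W$.

Khoroshkin, Nazarov and Vinberg \cite{KNV} treated equivariant polynomial maps
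from $\g$ to a finite dimensional representation $V$. Their restrictions are the
$W$-equivariant polynomial maps $f:\h\to V[0]$ such that $\alpha_i^n$ divides
$E_i^nf$ for all simple roots $\alpha_i$ and all $n$. The proof is geometric. It
leads to an analogous theorem for $U(\g)\otimes V$, which Joseph \cite{Jo} later
reproved by computing a determinant.

Balagovi\'c \cite{B} found the counterpart for the quantum group $\Uq$, where
$q\in\C^\times$ is not a root of unity. The Weyl group is now replaced by the
dynamical Weyl group of Tarasov, Varchenko and Etingof \cite{TV,EV}. The notation
in the following statement is recalled in Sections \ref{setup} and \ref{tools}.

\begin{theorem}[{\cite[Theorem 3.4]{B}}]\label{main}
Let $V$ be a finite dimensional $\Uq$-module of type I. Then
$$\Res:(O_q(G)\otimes V)^{\Uq}\to O(H)\otimes V$$
is injective, and $f\in O(H)\otimes V$ lies in its image if and only if:
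\begin{enumerate}
\item $f$ takes values in $V[0]$;
\item $f$ is fixed by the unshifted action of the dynamical Weyl group;
\item $\prod_{j=1}^n(1-q_i^{2j}e^{\alpha_i})$ divides $E_i^nf$ for all $i$ and all
$n\geq1$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of this theorem. We also show
that (3) follows from (1) and (2), so the image is the whole space of dynamical
Weyl group invariants in $O(H)\otimes V[0]$. In \cite[Remark 5.10]{B} this is
observed only for representations that are small in the sense of Broer.

The elements of the image are sums of traces of intertwining operators
$L\to L\otimes V$. In \cite{B}, their invariance is deduced from the theory of
trace functions of Verma modules. That argument uses fusion matrices, the
operators $Q_V(\lambda)$, a generalized Weyl character formula and the symmetry
theorem for renormalized traces \cite[Propositions 20, 42, 45]{EV}. The converse
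is proved first for $\mathfrak{sl}_2$, by counting dimensions with the help of a
formula quoted from \cite{EV}. The general case then follows by an induction on
convex hulls of sets of weights.

We need none of these steps. In rank one, the top component of an intertwining
operator commutes with $F$, so it is a multiple of a power of $F$, and the lower
components are its iterated $q$-commutators with $E$ (Lemma \ref{key}).
Evaluating this on the two singular vectors of a Verma module gives the dynamical
reflection. Taking its trace on a finite dimensional module gives a fixed product
times a visibly symmetric polynomial. The two formulas match, which proves
invariance. The same factorization shows that a top term of any invariant is the
top term of a trace, which proves the converse. Our only inputs are the
construction of the dynamical Weyl group and textbook facts about finite
dimensional modules.

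Several ingredients come from earlier work. The plan of passing to traces,
restricting to rank one and removing top terms is that of \cite{B}, and it extends
the usual proof that characters span $O(H)^W$. Lemma \ref{prv} is the quantum form
of a classical result of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. It
is also \cite[Lemma 4.1(2)]{B}, and we include the standard proof. The formula in
Proposition \ref{reflection} is known from \cite{TV,EV}, where it is derived
differently. The use of cyclicity of the trace in Proposition \ref{trace} goes
back to Etingof and Kirillov \cite[Section 4]{EK}, who also factored the traces
for certain representations in type $A$; it is used in \cite{B} to check (3). The
coprimality argument in Lemma \ref{factor} is borrowed from
\cite[Proposition 4]{KNV}.

Section \ref{setup} fixes notation and expresses $\Res$ through traces. Section
\ref{tools} treats expectation values, recalls the dynamical Weyl group and
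carries out the rank one computation. Theorem \ref{main} is proved in Section
\ref{proof}.

\section{The restriction map in the quantum case}\label{setup}

Our conventions agree with \cite{B}. Write $\alpha_i$, $h_i$, $s_i$ for the simple
roots, coroots and reflections, and $d_i$ for the symmetrizing integers. Let $P$
be the weight lattice, $P_+$ the set of dominant weights, and $\rho$ the weight
with all $\rho(h_i)=1$. The algebra $O(H)$ has the basis $e^\nu$, $\nu\in P$, on
which $W$ acts by $w(e^\nu)=e^{w\nu}$. The \emph{height} $\hgt(\nu)$ is the value
of $\nu$ on the sum of the positive coroots. It is an integer for $\nu\in P$, it
is nonnegative for $\nu\in P_+$, and $\hgt(\alpha_i)=2$.

Fix $t$ with $q=e^t$, and put $q^z=e^{tz}$ and $q_i=q^{d_i}$. Identify $\h^*$ with
$\h$ by $\alpha_i\leftrightarrow d_ih_i$, and put $q^\lambda=\exp(t\lambda)\in H$.
Every point of $H$ has the form $q^{2\lambda}$, and
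$$e^{\alpha_i}(q^{2\lambda})=q_i^{2\lambda(h_i)},\qquad
(s_if)(q^{2\lambda})=f(q^{2s_i\lambda})\quad\text{for }f\in O(H).$$

The Hopf algebra $\Uq$ has the usual generators $E_i$, $F_i$ and $q^h$, $h\in\h$.
With $K_i=q^{d_ih_i}$, we have $[E_i,F_i]=(K_i-K_i^{-1})/(q_i-q_i^{-1})$ and
\begin{equation}\label{coproduct}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
\end{equation}
The antipode $S$ satisfies $S^{-1}(E_i)=-K_i^{-1}E_i$. Let $U^+$ and $U^-$ be the
subalgebras generated by all the $E_i$ and by all the $F_i$ respectively. Let
$U_i\cong U_{q_i}(\mathfrak{sl}_2)$ be the Hopf subalgebra generated by
$E_i,F_i,K_i^{\pm1}$.

All modules $M$ are of type I, that is, direct sums of weight spaces $M[\nu]$,
$\nu\in P$, on which $q^h$ acts by $q^{\nu(h)}$. We let $x\in H$ act on $M[\nu]$
by $e^\nu(x)$. Let $M_\lambda$ be the Verma module with highest weight vector
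$u_\lambda$. For $\mu\in P_+$, let $L_\mu$ be the finite dimensional irreducible
module with highest weight vector $l_\mu$. We use two standard facts
\cite[Chapters 2, 5 and 6]{Ja}.
\begin{itemize}
\item[(F1)] Finite dimensional modules over $\Uq$, and over $U_i$, are direct sums
of irreducible highest weight modules.
\item[(F2)] As a $U^-$-module, $L_\mu$ is generated by $l_\mu$ with the defining
relations $F_i^{\mu(h_i)+1}l_\mu=0$.
\end{itemize}

By definition $O_q(G)=\bigoplus_{\mu\in P_+}{}^*L_\mu\otimes L_\mu$, where
${}^*L_\mu$ is the dual module formed using $S^{-1}$. The map $\Res$ sends
$\psi\otimes l\otimes v\in{}^*L_\mu\otimes L_\mu\otimes V$ to the function
$x\mapsto\psi(xl)v$ on $H$. Duality gives
$$(O_q(G)\otimes V)^{\Uq}=\bigoplus_{\mu\in P_+}\Hom_{\Uq}(L_\mu,L_\mu\otimes V),$$
and the restriction of $\Phi:L_\mu\to L_\mu\otimes V$ is the partial trace
$(\Res\,\Phi)(x)=\Tr|_{L_\mu}(\Phi\circ x)$.

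The \emph{expectation value} $\langle\Phi\rangle\in V[0]$ is the vector for which
$l_\mu\otimes\langle\Phi\rangle$ is the component of $\Phi(l_\mu)$ in
$l_\mu\otimes V$. It is defined in the same way for Verma modules. Since $\Phi$
preserves weights, computing the trace in a weight basis shows that $\Res\,\Phi$
takes values in $V[0]$ and that
\begin{equation}\label{top}
\Res\,\Phi=e^\mu\langle\Phi\rangle+
\big(\text{terms with exponents of height less than }\hgt(\mu)\big).
\end{equation}

\section{Expectation values, dynamical reflections and traces in rank one}
\label{tools}

We begin by determining which top terms occur in \eqref{top}.

\begin{lemma}\label{prv}
For $\mu\in P_+$, the map $\Phi\mapsto\langle\Phi\rangle$ is a bijection from
$\Hom_{\Uq}(L_\mu,L_\mu\otimes V)$ onto the space of $v\in V[0]$ such that
$E_i^{\mu(h_i)+1}v=0$ for all $i$.
\end{lemma}

\begin{proof}
The dual vector space $L_\mu^*$ is a right module under composition. Let
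$\varphi\in L_\mu^*$ equal $1$ on $l_\mu$ and vanish on the other weight spaces.
Twisting by the anti-automorphism that fixes $q^h$ and exchanges $E_i$ with $F_i$
makes $L_\mu^*$ an irreducible left module with highest weight vector $\varphi$ of
weight $\mu$. By (F2), the right $U^+$-module $L_\mu^*$ is therefore generated by
$\varphi$ with the defining relations $\varphi\circ E_i^{\mu(h_i)+1}=0$.

Regard $y\in L_\mu\otimes V$ as the linear map $\hat y:L_\mu^*\to V$,
$\psi\mapsto(\psi\otimes1)y$. By \eqref{coproduct}, $E_iy=0$ if and only if
$\hat y(\psi\circ E_i)=-K_i^{-1}E_i\,\hat y(\psi)$ for all $\psi$. So $y$ is killed
by all $E_i$ exactly when $\hat y$ is a map of right $U^+$-modules, where
$X\in U^+$ acts on $V$ by $S^{-1}(X)$. Hence $y\mapsto\hat y(\varphi)$ is a
bijection from the space of such $y$ onto the common kernel of the operators
$(K_i^{-1}E_i)^{\mu(h_i)+1}$ on $V$. This is also the common kernel of the
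$E_i^{\mu(h_i)+1}$.

The bijection lowers weights by $\mu$. By (F1), the vectors $y$ of weight $\mu$
killed by all $E_i$ correspond to the intertwining operators $\Phi$ through
$y=\Phi(l_\mu)$, and then $\hat y(\varphi)=\langle\Phi\rangle$.
\end{proof}

Next we recall the construction of the dynamical Weyl group on $V[0]$, from
\cite[Sections 2.5, 3.1 and 4.1]{EV}. Let $\lambda\in P_+$ have all
$\lambda(h_i)$ large. Each $v\in V[0]$ is the expectation value of a unique
intertwining operator $\Phi_\lambda^v:M_\lambda\to M_\lambda\otimes V$. The vector
$A_{s_i}(\lambda)v\in V[0]$ is defined by
\begin{equation}\label{defA}
\Phi_\lambda^v\big(F_i^{\lambda(h_i)+1}u_\lambda\big)
=F_i^{\lambda(h_i)+1}u_\lambda\otimes A_{s_i}(\lambda)v+\cdots,
\end{equation}
where in the omitted terms the first factor has lower weight. The operator
$A_{s_i}(\lambda)$ extends uniquely to a rational function of the
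$q^{\lambda(h_j)}$. For general $w\in W$, the operator $A_w(\lambda)$ is given by
the rule $A_{s_iw}(\lambda)=A_{s_i}(w(\lambda+\rho)-\rho)A_w(\lambda)$ whenever
$s_iw$ is longer than $w$, starting from $A_1=\mathrm{id}$.

\begin{definition}\label{invariant}
Put $\mathcal A_w(\lambda)=A_w(-\lambda-\rho)$. A function $f\in O(H)\otimes V[0]$
is \emph{invariant}, or fixed by the unshifted action of the dynamical Weyl group,
if
\begin{equation}\label{inv}
f(q^{2w\lambda})=\mathcal A_w(\lambda)f(q^{2\lambda})
\end{equation}
for all $w\in W$, as meromorphic functions of $\lambda\in\h^*$.
\end{definition}

The rule above reads
$\mathcal A_{s_iw}(\lambda)=\mathcal A_{s_i}(w\lambda)\mathcal A_w(\lambda)$. By
induction on length, \eqref{inv} holds for all $w$ once it holds for the simple
reflections.

For the rest of this section fix $i$, and omit it from
$E_i,F_i,K_i,\alpha_i,h_i,s_i$. Put $[z]=(q_i^z-q_i^{-z})/(q_i-q_i^{-1})$, and for
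$m\geq0$ put
$$D_m=\prod_{j=1}^m(1-q_i^{2j}e^\alpha),\qquad
D_m^*=e^{m\alpha}s(D_m)=\prod_{j=1}^m(e^\alpha-q_i^{2j}).$$

A \emph{string} in a $\Uq$-module is a $U_i$-submodule generated by a weight
vector $u\neq0$ with $Eu=0$. The nonzero vectors $F^ku$ form a basis of it. If $u$
has weight $\nu$ and $n=\nu(h)$, then $EF^ku=[k][n+1-k]F^{k-1}u$, and so
\begin{equation}\label{EF}
E^mF^ku=\gamma_k\,F^{k-m}u\quad\text{for }k\geq m,\qquad
\text{where }\gamma_k=\prod_{j=1}^m[k+1-j]\,[n-k+j].
\end{equation}
A finite dimensional string has the basis $u,Fu,\dots,F^nu$.

Grouping weight spaces by cosets of $\Z\alpha$ splits any module into
$U_i$-submodules, in each of which the eigenvalue of $K$ determines the weight.
Hence, by (F1), a finite dimensional module is a direct sum of strings. In
$M_\lambda$, the summand belonging to $\lambda+\Z\alpha$ is the infinite string
generated by $u_\lambda$.

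Fix a decomposition of $V$ into strings, and let $\mathcal T_i$ be the set of
summands $T$ with $T[0]\neq0$. Such a $T$ has highest weight $m\alpha$ for an
integer $m=m(T)\geq0$. Choose $v_T$ spanning $T[0]$. Then $E^kv_T$ spans
$T[k\alpha]$ for $0\leq k\leq m$, and $E^{m+1}v_T=0$. The vectors $v_T$ form a
basis of $V[0]$.

Now let $\Phi:M\to M\otimes V$ be an intertwining operator, where $M$ is finite
dimensional or a Verma module. Let $N$ be a string occurring as a summand of $M$
as above, let $T\in\mathcal T_i$, and put $m=m(T)$. For $0\leq k\leq m$, define
$a_k\in\End(N)$ by requiring that, for $y\in N$, the component of $\Phi(y)$ in
$N\otimes T[k\alpha]$ be $a_k(y)\otimes E^kv_T$.

\begin{lemma}\label{key}
We have $a_m=\kappa F^m$ for some $\kappa\in\C$, and
$$a_{k-1}=a_kE-q_i^{2k}Ea_k\qquad\text{for }1\leq k\leq m.$$
\end{lemma}

\begin{proof}
The projection $M\otimes V\to N\otimes T$ commutes with $U_i$. Comparing the
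components in $N\otimes T[k\alpha]$ in
$\Phi E=(E\otimes K+1\otimes E)\Phi$ gives the recursion. Comparing the components
in $N\otimes T[m\alpha]$ in $\Phi F=(F\otimes1+K^{-1}\otimes F)\Phi$ gives
$a_mF=Fa_m$, because $T[(m+1)\alpha]=0$. As $a_m$ lowers weights by $m\alpha$, it
sends the generator $u$ of $N$ to a multiple $\kappa F^mu$. Since it commutes with
$F$, it equals $\kappa F^m$ on all of $N$.
\end{proof}

We apply the lemma twice, first to Verma modules and then to finite dimensional
modules.

\begin{proposition}\label{reflection}
For $T\in\mathcal T_i$ and $m=m(T)$, we have
$\mathcal A_s(\lambda)v_T=(D_m^*/D_m)(q^{2\lambda})\,v_T$.
\end{proposition}

\begin{proof}
Let $\lambda$ be large and dominant, with $n=\lambda(h)\geq m$, and let
$v\in V[0]$. Take $\Phi=\Phi_\lambda^v$, and let $N$ be the string generated by
$u_\lambda$. By definition and \eqref{defA}, the eigenvalues of $a_0$ on
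$u_\lambda$ and on $F^{n+1}u_\lambda$ are the $v_T$-coordinates of $v$ and of
$A_s(\lambda)v$ respectively.

Both $u_\lambda$ and $F^{n+1}u_\lambda$ are killed by $E$. If $y\in N$ has weight
$\nu$ and $Ey=0$, then $a_{k-1}y=-q_i^{2k}Ea_ky$ by Lemma \ref{key}. Together with
\eqref{EF}, this gives
$$a_0y=(-1)^mq_i^{m(m+1)}\kappa\,E^mF^my=\kappa'\prod_{j=1}^m[\nu(h)+1-j]\;y,$$
with $\kappa'$ independent of $y$. Our two vectors have $\nu(h)=n$ and
$\nu(h)=-n-2$. As $v$ and $T$ are arbitrary, it follows that
$$A_s(\lambda)v_T=\prod_{j=1}^m\frac{[-\lambda(h)-1-j]}{[\lambda(h)+1-j]}\;v_T,$$
first for large dominant $\lambda$ and then identically. Replace $\lambda$ by
$-\lambda-\rho$ and put $z=\lambda(h)$. The $j$-th factor becomes
$$\frac{[z-j]}{[-z-j]}=\frac{q_i^{2z}-q_i^{2j}}{1-q_i^{2j}q_i^{2z}},$$
and $q_i^{2z}=e^\alpha(q^{2\lambda})$.
\end{proof}

\begin{proposition}\label{trace}
If $N$ is finite dimensional, then the function $x\mapsto\Tr|_N(a_0x)$ equals
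$D_m\,g$ for some $g\in O(H)$ with $s(g)=e^{m\alpha}g$.
\end{proposition}

\begin{proof}
We have $xE=e^\alpha(x)Ex$. So Lemma \ref{key} and cyclicity of the trace give
$$\Tr|_N(a_{k-1}E^{k-1}x)=\big(1-q_i^{2k}e^\alpha(x)\big)\,\Tr|_N(a_kE^kx)
\qquad\text{for }1\leq k\leq m.$$
Therefore $\Tr|_N(a_0x)=\kappa\,D_m(x)\,\Tr|_N(F^mE^mx)$. Let $\nu$ be the highest
weight of $N$, and $n=\nu(h)$. By \eqref{EF} we may take
$$g=\kappa\sum_{k=m}^n\gamma_k\,e^{\nu-k\alpha}.$$
Replacing $j$ by $m+1-j$ in \eqref{EF} shows that $\gamma_k=\gamma_{n+m-k}$. Since
$s(e^{\nu-k\alpha})=e^{m\alpha}e^{\nu-(n+m-k)\alpha}$, we obtain
$s(g)=e^{m\alpha}g$.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$, and let $V$ be irreducible of dimension three, so that
$m=1$. For $N$ of dimension $n+1$, the operator $a_0$ is a multiple of
$FE-q^2EF$, and its weighted trace is a multiple of
$$(1-q^2e^\alpha)\sum_{k=1}^n[k][n+1-k]\,e^{(n-2k)\alpha/2}.$$
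\end{example}

\section{Proof of Theorem \ref{main}}\label{proof}

For $f\in O(H)\otimes V[0]$ and any $i$, write
$f=\sum_{T\in\mathcal T_i}f_T\,v_T$ with $f_T\in O(H)$. Whenever $i$ is fixed, we
keep the abbreviations of Section \ref{tools}. We prove Theorem \ref{main} in the
following form.

\begin{theorem}\label{proving}
The map $\Res$ is injective on $(O_q(G)\otimes V)^{\Uq}$, and its image lies in
$O(H)\otimes V[0]$. For $f\in O(H)\otimes V[0]$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is in the image;
\item[(b)] $f$ is invariant in the sense of Definition \ref{invariant};
\item[(c)] for every $i$ and every $T\in\mathcal T_i$, with $m=m(T)$, we have
$f_T=D_m\,g$ for some $g\in O(H)$ satisfying $s(g)=e^{m\alpha}g$.
\end{itemize}
Moreover, these conditions imply condition {\rm(3)} of Theorem \ref{main}.
\end{theorem}

\begin{lemma}\label{factor}
Conditions {\rm(b)} and {\rm(c)} are equivalent, and they imply {\rm(3)}.
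\end{lemma}

\begin{proof}
Fix $i$. By Proposition \ref{reflection}, equation \eqref{inv} for $w=s$ says that
\begin{equation}\label{scalar}
D_m\,s(f_T)=D_m^*\,f_T\qquad\text{for all }T\in\mathcal T_i,\ m=m(T).
\end{equation}
As polynomials in $e^\alpha$, $D_m$ and $D_m^*$ have the roots $q_i^{-2j}$ and
$q_i^{2j}$ respectively, where $1\leq j\leq m$. They have no common root, because
$q$ is not a root of unity. So they generate the unit ideal of $O(H)$, and
\eqref{scalar} forces $D_m$ to divide $f_T$. For $f_T=D_m\,g$, cancelling
$D_m\,s(D_m)$ turns \eqref{scalar} into $s(g)=e^{m\alpha}g$. This proves the
equivalence.

Finally, $E^nf=\sum_{m(T)\geq n}f_T\,E^nv_T$, and $D_n$ divides $D_m$ for
$m\geq n$. Hence (c) implies (3).
\end{proof}

\begin{lemma}\label{necessary}
Condition {\rm(a)} implies {\rm(c)}.
\end{lemma}

\begin{proof}
Condition (c) is linear, so we may assume that $f=\Res\,\Phi$ with
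$\Phi:L_\mu\to L_\mu\otimes V$. Fix $i$ and $T$, and decompose $L_\mu$ into strings
$N$. Only diagonal blocks contribute to a trace, so $f_T(x)=\sum_N\Tr|_N(a_0x)$,
where in each term $a_0$ is the operator attached to $\Phi$, $N$ and $T$. Now apply
Proposition \ref{trace}.
\end{proof}

Write $f=\sum_\nu e^\nu c_\nu$ with $c_\nu\in V[0]$. For $f\neq0$, let $\deg f$ be
the largest height of a weight $\nu$ with $c_\nu\neq0$.

\begin{lemma}\label{leading}
Let $f$ satisfy {\rm(c)}, and suppose that $c_\mu\neq0$ and $\hgt(\mu)=\deg f$.
Then $\mu\in P_+$, and $E_i^{\mu(h_i)+1}c_\mu=0$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$, and let $T\in\mathcal T_i$ be such that $v_T$ occurs in $c_\mu$. Put
$m=m(T)$, and write $f_T=D_m\,g$ as in (c). Then $\mu$ is an exponent of maximal
height in $f_T$. The part of $D_m$ of maximal height is a nonzero multiple of
$e^{m\alpha}$, so $\mu-m\alpha$ is an exponent of maximal height in $g$. Since
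$g=e^{-m\alpha}s(g)$, the exponent
$$-m\alpha+s(\mu-m\alpha)=\mu-\mu(h)\alpha$$
also occurs in $g$. Comparing heights gives $\mu(h)\geq m$. Thus $\mu(h)\geq0$ and
$E^{\mu(h)+1}v_T=0$. This holds for every $v_T$ occurring in $c_\mu$, and there is
at least one such $v_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proving}]
We saw in Section \ref{setup} that traces take values in $V[0]$. Let
$\Phi=\sum_\mu\Phi_\mu$ be nonzero, where $\Phi_\mu:L_\mu\to L_\mu\otimes V$ are
intertwining operators. Choose $\mu$ of maximal height with $\Phi_\mu\neq0$. By
\eqref{top}, the coefficient of $e^\mu$ in $\Res\,\Phi$ is
$\langle\Phi_\mu\rangle$, which is nonzero by Lemma \ref{prv}. So $\Res$ is
injective.

In view of Lemmas \ref{factor} and \ref{necessary}, it remains to show that (c)
implies (a). By Lemma \ref{leading}, the degree of a nonzero $f$ satisfying (c) is
a nonnegative integer, so we can use induction on it. For each $\mu$ of height
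$\deg f$ with $c_\mu\neq0$, Lemmas \ref{leading} and \ref{prv} provide an
intertwining operator $\Phi_\mu:L_\mu\to L_\mu\otimes V$ with
$\langle\Phi_\mu\rangle=c_\mu$. The function $f-\sum_\mu\Res\,\Phi_\mu$ satisfies
(c) by Lemma \ref{necessary}. By \eqref{top}, it is zero or has smaller degree than
$f$. Hence it lies in the image, and so does $f$.
\end{proof}

Conditions (1) and (2) of Theorem \ref{main} together are condition (b), and they
imply (3). Theorem \ref{main} follows.

\begin{remark}
The argument also covers the classical case, with $\Uq$ replaced by $U(\g)$ and
with $q_i=1$, $K_i=1$, $[z]=z$. In place of Proposition \ref{reflection}, one uses
that $s_i$ acts on $v_T$ by $(-1)^m$, which is $D_m^*/D_m$ at $q=1$. The
polynomials $D_m$ and $D_m^*$ are no longer coprime for $m\geq1$, so divisibility
has to be imposed. Condition (c) is then equivalent to $W$-equivariance together
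with the divisibility of $E_i^nf$ by $(1-e^{\alpha_i})^n$ for all $i$ and $n$. The
proof that (a) and (c) are equivalent is unchanged. This gives a proof without
algebraic geometry of the group version of the theorem of \cite{KNV}, stated in
\cite[Theorem 2.5]{B}.
\end{remark}

\begin{thebibliography}{KNV}

\bibitem[B]{B} M. Balagovi\'c, \emph{Chevalley restriction theorem for
vector-valued functions on quantum groups}, Represent. Theory 15 (2011), 617--645;
arXiv:1004.0371.

\bibitem[EK]{EK} P. Etingof and A. Kirillov, Jr., \emph{Macdonald's polynomials
and representations of quantum groups}, Math. Res. Lett. 1 (1994), 279--296;
arXiv:hep-th/9312103.

\bibitem[EV]{EV} P. Etingof and A. Varchenko, \emph{Dynamical Weyl groups and
applications}, Adv. Math. 167 (2002), 74--127; arXiv:math/0011001.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Graduate Studies
in Mathematics 6, Amer. Math. Soc., 1996.

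\bibitem[Jo]{Jo} A. Joseph, \emph{A direct proof of a generalized Harish-Chandra
isomorphism}, Transform. Groups 17 (2012), 513--521.

\bibitem[KNV]{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, \emph{A generalized
Harish-Chandra isomorphism}, Adv. Math. 226 (2011), 1168--1180; arXiv:0912.1100.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of
Math. 85 (1967), 383--429.

\bibitem[TV]{TV} V. Tarasov and A. Varchenko, \emph{Difference equations compatible
with trigonometric KZ differential equations}, Internat. Math. Res. Notices 2000,
no. 15, 801--829.

\end{thebibliography}

\end{document}
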